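\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{float}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}

\begin{document}

\title[Erd\H os sums of almost primes]{Almost primes and a truncated zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lichtman proved that the sum of $1/(n\log n)$ over the integers with $k$ prime
factors has limit $1$, that its squarefree part has limit $6/\pi^2$, and that the
full sum is least at $k=6$. We obtain both limits, with an exponentially small
error, by computing one derivative. Nothing is needed about primes beyond unique
factorization. The same computation shows that the tenth sum controls all later
ones from below, which reduces the location of the minimum to the evaluation of
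eleven finite sums.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Omega(n)$ for the number of prime factors of $n$ with multiplicity. Let
$\N_k$ be the set of $n$ with $\Omega(n)=k$, and let $\N_k^*$ consist of its
squarefree members. For a set $A$ of integers greater than $1$, put
\begin{align*}
f(A)=\sum_{n\in A}\frac{1}{n\log n}.
\end{align*}
By a 1935 theorem of Erd\H os \cite{Erd}, the sequence $f(\N_k)$ is bounded.
Zhang \cite{Zh} showed that its first term is the largest. Banks and Martin
\cite{BM} conjectured that it decreases throughout, and Bayless, Kinlaw, and Klyve
\cite{BKK} confirmed the step from $k=2$ to $k=3$.

Lichtman \cite{L} disproved the conjecture by showing that the least term is
$f(\N_6)$. He also proved that $f(\N_k)\to1$ and $f(\N_k^*)\to6/\pi^2$, with error
$O_\epsilon(k^{\epsilon-1/2})$, using the Sathe--Selberg theorem and a counting
bound of Erd\H os and S\'ark\"ozy. A separate argument with partitions gave him
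the upper bound $f(\N_k)\le1+O(k\,2^{-k/2})$.

Gorodetsky, Lichtman, and Wong \cite{GLW} found two more proofs that
$f(\N_k)\to1$. One extracts coefficients from a regularized Euler product in two
variables by contour integration, and gives the sharp result
$1-f(\N_k)\sim ak^22^{-k}$ with $a=0.0656\cdots$. The other passes through Mertens'
theorem and iterated integrals related to the Dickman distribution, and has error
$O(k\,2^{-k/4})$. Padhi \cite{Padhi} recently combined an explicit form of the
first approach with interval arithmetic to show that $f(\N_k)$ increases for all
$k\ge6$. In another direction, Alexeev et al.\ \cite{ABL} treated the identity
$\log n=\sum_{q\mid n}\Lambda(q)$ as the transition rule of a Markov chain. Their
bound for primitive sets implies $f(\N_k)\le1+O(1/k)$; for the matching lower
bound they refer to \cite{GLW}.

Our purpose is to give a short route to Lichtman's theorems. As in Cohen
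\cite{Cohen} and in \cite{L}, we start from the formula
\begin{align}\label{eq:int}
f(A)=\int_0^\infty\sum_{n\in A}\frac{1}{n^{1+u}}\;du,
\end{align}
which follows by integrating a positive series term by term.

\section{Statement of results}

We prove the two main theorems of \cite{L}, the second with a stronger error term.

\begin{theorem}\label{thm:min}
If $k\ge1$ and $k\ne6$, then $f(\N_k)>f(\N_6)$.
\end{theorem}

\begin{theorem}\label{thm:lim}
For $k\ge1$,
\begin{align*}
f(\N_k)=1+O\big(\sqrt k\,2^{-k/2}\big)\qquad\text{and}\qquad
f(\N_k^*)=\frac6{\pi^2}+O\big(\sqrt k\,2^{-k/2}\big).
\end{align*}
\end{theorem}

All implied constants are absolute. Theorem \ref{thm:lim} contains both of the
estimates from \cite{L} quoted above. We do not recover the secondary term of
\cite{GLW} or the monotonicity theorem of \cite{Padhi}.

Here is the idea behind Theorem \ref{thm:lim}. Let
$P_k(s)=\sum_{\Omega(n)=k}n^{-s}$, so that $\zeta=P_0+P_1+\cdots$, and let
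$T_k=P_0+\cdots+P_k$. We never look for an asymptotic formula for $P_k$, or for
the counting function of $\N_k$. Instead we show that the integrand in
\eqref{eq:int} has an approximate antiderivative:
\begin{align*}
\frac{d}{du}\big(u\,T_k(1+u)\big)=P_k(1+u)+O(1)\qquad(0<u\le1),
\end{align*}
uniformly in $k$. Integrating over $(0,\delta]$ and letting $k$ grow, we find that
$f(\N_k)$ is eventually within $O(\delta)$ of $\delta\,\zeta(1+\delta)$. So the
limit is the residue of $\zeta$ at $1$. The full proof is Section
\ref{sec:large}, which can be read on its own.

Theorem \ref{thm:min} involves a finite computation, as it does in \cite{L},
because $f(\N_5)-f(\N_6)$ is only about $10^{-4}$. The proof in \cite{L} integrates
singular functions numerically for $k\le20$, and for $k>20$ estimates eleven terms
of a partition expansion of $P_k$. We need data only for $k\le10$, and in Section
\ref{sec:small} we take them from finite sums with a proved error bound. One
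integration by parts, in Section \ref{sec:min}, then covers every $k>10$.

\section{Dyadic sums for small $k$}\label{sec:small}

We replace the integral \eqref{eq:int} by a sum over the points $u=2^{-j}$. The
error can be bounded for each $n$ separately, so the singularity at $u=0$ causes no
trouble. The near constancy of the following series is classical; compare Hardy
\cite[Ch.~II]{Hardy}.

\begin{lemma}\label{lma:dyadic}
For $r\in\{1,2\}$ and all $x>0$,
\begin{align*}
\Big|\log2\sum_{j\in\mathbb Z}(2^{-j}x)^r\exp(-2^{-j}x)\ -\ 1\Big|<10^{r-6}.
\end{align*}
\end{lemma}

\begin{proof}
The Schwartz function $t\mapsto\exp(rt-e^t)$ has Fourier transform
$\xi\mapsto\Gamma(r-i\xi)$. Put $\tau=2\pi/\log2$. By Poisson summation, the
expression inside the absolute value is
$\sum_{m\ne0}\Gamma(r-im\tau)x^{im\tau}$. Since
$|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$, its modulus is at most
\begin{align*}
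2\sum_{m\ge1}(1+m^2\tau^2)^{(r-1)/2}
\Big(\frac{\pi m\tau}{\sinh\pi m\tau}\Big)^{1/2}.
\end{align*}
This is $9.88\cdots\times10^{-6}$ for $r=1$ and $9.01\cdots\times10^{-5}$ for $r=2$.
\end{proof}

Define
\begin{align}\label{eq:S}
g(\N_k)=\sum_{n\in\N_k}\frac1{n(\log n)^2},\qquad
S_r(k)=\log2\sum_{|j|\le100}2^{-rj}P_k(1+2^{-j}).
\end{align}
For $1\le k\le10$, including the terms $|j|>100$ would change $S_r(k)$ by less than
$10^{-9}$. Indeed, for $j>100$ we have
\begin{align*}
P_k(1+2^{-j})\le P_1(1+2^{-j})^k\le\big(\log\zeta(1+2^{-j})\big)^k
\le\big(\log(1+2^j)\big)^k\le j^{10},
\end{align*}
and for $j<-100$ we may use $P_k(1+u)\le\zeta(1+u)-1\le2^{-u}$, valid for $u\ge2$.
Now take $x=\log n$ in Lemma \ref{lma:dyadic}, divide by $n(\log n)^r$, and sum
over $n\in\N_k$. For $1\le k\le10$ this gives
\begin{equation}\label{eq:quad}
\begin{aligned}
|S_1(k)-f(\N_k)|&\le10^{-5}f(\N_k)+10^{-9},\\
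|S_2(k)-g(\N_k)|&\le10^{-4}g(\N_k)+10^{-9}.
\end{aligned}
\end{equation}

The terms of the finite sums \eqref{eq:S} are obtained from real values of $\zeta$
by the standard formulas
\begin{align}\label{eq:newton}
P_1(s)=\sum_{m\ge1}\frac{\mu(m)}m\log\zeta(ms),\qquad
kP_k(s)=\sum_{i=1}^kP_1(is)P_{k-i}(s).
\end{align}
The first is M\"obius inversion of the logarithm of the Euler product, and the
second is Newton's identity for complete symmetric functions. Figure \ref{fig:S}
records the result. Each entry, as well as the value
\begin{align}\label{eq:S2}
S_2(10)\approx0.00139,
\end{align}
is correct to within $2\cdot10^{-5}$.

\begin{figure}[H]
\caption{The sums $S_1(k)$, with the subtotal over $j\le5$ as an aid to checking.}
\label{fig:S}
\centering
\medskip
\begin{tabular}{c|cc}
$k$ & $j\le5$ & $S_1(k)$\\ \hline
1 & 1.53805 & 1.63661\\
2 & 0.90554 & 1.14482\\
3 & 0.61383 & 1.03083\\
4 & 0.40529 & 0.99734\\
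5 & 0.25269 & 0.98888
\end{tabular}
\qquad
\begin{tabular}{c|cc}
$k$ & $j\le5$ & $S_1(k)$\\ \hline
6 & 0.14869 & 0.98875\\
7 & 0.08322 & 0.99102\\
8 & 0.04473 & 0.99354\\
9 & 0.02331 & 0.99562\\
10 & 0.01187 & 0.99715
\end{tabular}
\end{figure}

\section{The limit for large $k$}\label{sec:large}

Let $A$ be either the set of all positive integers or the set of squarefree ones,
and let $\rho=1$ or $\rho=6/\pi^2$ accordingly. Put $A_k=A\cap\N_k$ and
\begin{align*}
D_k(s)=\sum_{n\in A_k}\frac1{n^s},\qquad T_k=D_0+\cdots+D_k,\qquad
L(s)=\sum_p\frac{\log p}{p^s}.
\end{align*}
From now on $s=1+u$ with $u>0$. We use only the following familiar estimates.

\begin{lemma}\label{lma:basic}
For $0<u\le1$,
\begin{align*}
1\le u\zeta(s)\le1+u,\qquad u\sum_{n\in A}\frac1{n^s}=\rho+O(u),\qquad
|uL(s)-1|\le2u.
\end{align*}
\end{lemma}

\begin{proof}
The first estimate is the integral test. The second follows, since the sum is
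$\zeta(s)$ or $\zeta(s)/\zeta(2s)$. On $[1,\infty)$ the function $x^{-s}\log x$ has
integral $u^{-2}$ and total variation $2/(es)<1$, so $|\zeta'(s)+u^{-2}|\le1$.
Hence
\begin{align*}
\frac1u-1=\frac{u^{-2}-1}{u^{-1}+1}\ \le\ -\frac{\zeta'(s)}{\zeta(s)}\ \le\
\frac{u^{-2}+1}{u^{-1}}\le\frac1u+1.
\end{align*}
Finally, $-\zeta'(s)/\zeta(s)=\sum_p\log p/(p^s-1)$ exceeds $L(s)$ by at most
$\sum_p\frac{\log p}{p(p-1)}=0.755\cdots$.
\end{proof}

\begin{proposition}\label{prop:deriv}
Uniformly for $k\ge1$ and $0<u\le1$,
\begin{align*}
\frac d{du}\big(u\,T_k(1+u)\big)=D_k(1+u)+O(1).
\end{align*}
\end{proposition}

\begin{proof}
Since $\log n=\sum_{p^e\| n}e\log p$, comparing coefficients gives
\begin{align*}
-T_k'(s)-L(s)T_{k-1}(s)
=\sum_{\Omega(n)\le k}\frac1{n^s}\sum_{p^e\|n}
\big(e\,1_A(n)-1_A(n/p)\big)\log p.
\end{align*}
The terms with $e=1$ vanish, because then $n\in A$ if and only if $n/p\in A$. In
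absolute value, the others total at most
\begin{align*}
\zeta(s)\sum_p\sum_{e\ge2}\frac{e\log p}{p^e}\ \ll\ \frac1u.
\end{align*}
Moreover $|uL(s)-1|\,T_{k-1}(s)\le2u\zeta(s)\le4$ by Lemma \ref{lma:basic}. Thus
$uT_k'=-T_{k-1}+O(1)$, and so $(uT_k)'=T_k-T_{k-1}+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lim}]
For fixed $k$ we have
\begin{align}\label{eq:zero}
u\,T_k(s)\le u\big(1+P_1(s)\big)^k\le u\big(1+\log\zeta(s)\big)^k\to0
\qquad\text{as }u\to0.
\end{align}
So for $0<\delta\le1$, integrating Proposition \ref{prop:deriv} over $(0,\delta]$
and using \eqref{eq:int} gives
\begin{align*}
f(A_k)=\delta\,T_k(1+\delta)+O(\delta)+\int_\delta^\infty D_k(1+u)\;du.
\end{align*}
Let $R_k(s)=\sum_{\Omega(n)\ge k}n^{-s}$. This bounds both $D_k(s)$ and
$\sum_{n\in A}n^{-s}-T_k(s)$, so by Lemma \ref{lma:basic},
\begin{align}\label{eq:main}
f(A_k)-\rho\ \ll\ \delta+\delta R_k(1+\delta)+\int_\delta^\infty R_k(1+u)\;du.
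\end{align}
The last two terms are $O\big(\sum_{n\ge2^k}n^{-1-\delta}\big)$. Letting
$k\to\infty$ and then $\delta\to0$, we conclude that $f(A_k)\to\rho$.

For the rate, take $\delta=\sqrt k\,2^{-k/2}$ and apply Rankin's trick with
$z=2-1/k$. Here $z\ge1$, $z^k\ge2^{k-1}$, and $(1-z/2)^{-1}=2k$. Thus for
$0<u\le1$,
\begin{align*}
R_k(s)\le z^{-k}\prod_p\Big(1-\frac z{p^s}\Big)^{-1}
\le\frac{4k}{2^k}\prod_{p>2}\Big(1-\frac2{p^s}\Big)^{-1}
\ll\frac k{2^k}\,\zeta(s)^2\ll\frac{\delta^2}{u^2},
\end{align*}
where we used $(1-2x)^{-1}\le(1-x)^{-2}(1+3x^2)$ for $0\le x\le1/3$. The range
$u\ge1$ contributes $O\big(\sum_{n\ge2^k}n^{-2}\big)=O(2^{-k})$ to the integral in
\eqref{eq:main}. Hence every term on the right of \eqref{eq:main} is $O(\delta)$.
\end{proof}

\section{The global minimum}\label{sec:min}

\subsection{A lower bound for all later sums}
Like Lichtman \cite{L}, we bound $f(\N_k)$ from below by an increasing sequence.
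Ours comes from a one-sided form of the computation in Proposition
\ref{prop:deriv}.

\begin{proposition}\label{prop:later}
If $k\ge m\ge1$, then $f(\N_k)\ge f(\N_m)-4g(\N_m)$.
\end{proposition}

\begin{proof}
Let $B_k=\int_0^{1/4}(1-4u)P_k(s)\,du$. Since $\log n\ge\sum_{p\mid n}\log p$, we
have $-P_{k+1}'\ge LP_k$. Integrate by parts, using $(u-2u^2)'=1-4u$. The boundary
term vanishes at $0$ by \eqref{eq:zero} and is positive at $1/4$. As
$uL(s)\ge1-2u$ by Lemma \ref{lma:basic}, we get
\begin{align*}
B_{k+1}\ \ge\ \int_0^{1/4}(1-2u)\,uL(s)P_k(s)\;du
\ \ge\ \int_0^{1/4}(1-2u)^2P_k(s)\;du\ \ge\ B_k.
\end{align*}
Since $\int_0^\infty un^{-u}\,du=(\log n)^{-2}$, it follows that
\[
f(\N_k)\ge B_k\ge B_m\ge\int_0^\infty(1-4u)P_m(s)\;du=f(\N_m)-4g(\N_m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
By \eqref{eq:quad} and Figure \ref{fig:S},
\begin{align*}
f(\N_6)<0.9888<f(\N_k)\qquad\text{for }1\le k\le10,\ k\ne6.
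\end{align*}
In the same way $f(\N_{10})>0.997$, while $g(\N_{10})<0.0015$ by \eqref{eq:S2}. For
$k>10$, Proposition \ref{prop:later} now gives
$f(\N_k)>0.997-0.006>f(\N_6)$.
\end{proof}

\subsection{Remark on the computation}
The values of $S_r(k)$ can be checked directly from \eqref{eq:S} and
\eqref{eq:newton}. We computed them in ordinary decimal arithmetic, not interval
arithmetic. The terms with $j\le5$ were evaluated individually, and only ten of
them affect the digits shown. For $j\ge6$ we saved labor by expanding
$u^z\sum_kP_k(1+u)z^k$ to second order in $u$, which turns the sum over $j$ into
three geometric series at a cost of less than $10^{-5}$. As an independent check,
each tabulated $S_1(k)$ lies within $10^{-5}$ of the value of $f(\N_k)$ found by
numerical integration in \cite[Figure 2]{L}.

\subsection{Remark on the method}
The closest precedent for Propositions \ref{prop:deriv} and \ref{prop:later} is
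\cite{ABL}. We owe to that paper the idea of comparing Erd\H os sums on adjacent
layers $\N_k$ through the factorization of $\log n$ and the pole of
$\zeta'/\zeta$, although we use none of its results. When $A$ is the set of all
positive integers, $uT_k(s)$ is close to $T_k(s)/\zeta(s)$, the probability that an
integer drawn from the zeta distribution has at most $k$ prime factors. In the
spirit of the von Mangoldt chain and its continuous version, the zeta process,
Proposition \ref{prop:deriv} says that as $s$ grows this probability increases at
the rate $P_k(s)+O(1)$. Its total increase is $1$.

\end{document}
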